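# A one-step proof of Wasserstein contraction for iterated contraction systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kloeckner, Lopes and Stadlbauer proved that the dual of the normalized transfer operator of an iterated contraction system contracts the 1-Wasserstein distance exponentially. We give a one-page proof, which includes the construction of the normalizing eigenfunction. If Lipschitz constants are measured with $1-e^{-ad}$ in place of the metric $d$, a three-line computation shows that a single application of the operator contracts them. The same inequality produces the eigenfunction. The only result we quote is Kantorovich duality.

## 1. The theorem

Let $(\Omega,d)$ be a nonempty compact metric space of diameter $D$. An *iterated contraction system* with ratio $\theta\in(0,1)$ assigns to each $x\in\Omega$ a multiset $F(x)$ of $k\ge1$ points of $\Omega$, with the following property. For all $x,y$ there are enumerations $F(x)=\{x_1,\dots,x_k\}$ and $F(y)=\{y_1,\dots,y_k\}$ such that
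$$d(x_i,y_i)\le\theta\,d(x,y)\qquad(1\le i\le k).\tag{1}$$
The enumerations may depend on the pair $(x,y)$.

A Lipschitz potential $A:\Omega\to\mathbb R$ defines the transfer operator
$$Lf(x)=\sum_{z\in F(x)}e^{A(z)}f(z)$$
on $C(\Omega)$. Since $L$ is positive, its spectral radius is $\rho=\lim_n\|L^n1\|_\infty^{1/n}$.

We use the Wasserstein distance between Borel probability measures in its standard dual form [14, Theorem 1.14]:
$$W_1(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu\ :\ \operatorname{Lip}(f)\le1\Big\}.\tag{2}$$

Fix any $\ell>0$ with $\ell\ge\operatorname{Lip}(A)$, and put
$$a=\frac{2\theta\ell}{(1-\theta)^2},\qquad C=1+aD,\qquad\lambda=1-(1-\theta)e^{-aD}<1.$$

**Theorem.** *There is a strictly positive Lipschitz function $h$ with $Lh=\rho h$, unique up to a constant factor. The normalized operator $Pf=L(hf)/(\rho h)$ satisfies*
$$W_1\big((P^*)^n\mu,(P^*)^n\nu\big)\le C\lambda^n\,W_1(\mu,\nu)\tag{3}$$
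*for all $n\ge0$ and all Borel probability measures $\mu,\nu$ on $\Omega$.*

For nonconstant $A$, take $\ell=\operatorname{Lip}(A)$. For constant $A$, let $\ell\downarrow0$ to get $C=1$ and $\lambda=\theta$. The constants then depend only on $\theta$, $\operatorname{Lip}(A)$ and $D$. This is the main theorem of Kloeckner, Lopes and Stadlbauer [8, Theorem 1.1] at full strength, together with the existence and uniqueness of $h$ on which its statement relies.

## 2. Earlier proofs and what is new

Three methods are known to give (3) or its dual form.

**Coupling in a truncated metric.** The original proof [8] constructs $h$ from a Denker–Urbański weighted power series and the Arzelà–Ascoli theorem. Following Hairer and Mattingly [5], it then truncates the metric at a small scale and couples the paths of a high iterate of the chain. Near and distant starting points are treated separately, the scale and the iterate are tuned, and the estimate is extended from Dirac masses to all measures.

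Lopes [11] presents this proof with some shortcuts, and Kloeckner [7] extends the method to non-uniformly expanding maps. Stadlbauer and coauthors [1, 2, 13] avoid constructing $h$ first by using quotients of transfer operators. They combine a Doeblin–Fortet inequality with a truncated metric and a high iterate.

**Birkhoff cones.** Ferrero and Schmitt [4] and Liverani [10] use Birkhoff's contraction theorem. One bounds the diameter of the image of a cone in Hilbert's projective metric, and then compares that metric with a norm.

**Coupling of densities.** The shortest earlier argument that I know is that of Korepanov, Kosloff and Melbourne [9, §3]; see also Zweimüller [15]. It splits an observable into two positive densities and subtracts a constant from both at each step. It checks that their logarithms remain regular, and finally converts back to Lipschitz bounds. It assumes a reference measure, so for a general potential one must also construct an eigenmeasure or an eigenfunction of $L$.

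**The present proof.** The new step is inequality (5) below: normalized transfer operators strictly contract the Lipschitz seminorm of the explicit metric $1-e^{-ad}$, however large the potential is. We keep the elementary distortion bound with which all the proofs above begin, and (5) replaces the contraction arguments that follow it. There is no high iterate, case distinction, construction of couplings, projective metric or decomposition of densities. The same inequality gives $h$, without an eigenmeasure, a fixed point theorem or Arzelà–Ascoli.

As a by-product, the prefactor $C$ is linear in $\operatorname{Lip}(A)$, whereas that of [9] is exponential in the distortion constant. I do not claim that $\lambda$ is the best known rate.

Three general ideas are borrowed. Concave changes of metric are an established tool for Markov processes; see Eberle and Majka [3] and the references there. Quotient operators such as the $P_g$ below are used in [1, 2, 13]. Finding a Perron eigenfunction by contracting the oscillation of ratios goes back to Hopf [6].

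## 3. The proof

For Lipschitz $f$, let $[f]\ge0$ be the least constant such that
$$|f(x)-f(y)|\le[f]\,\big(1-e^{-a\,d(x,y)}\big)\qquad\text{for all }x,y\in\Omega.$$
Since $u/(1+u)\le1-e^{-u}\le u$ for $u\ge0$, we have
$$\operatorname{Lip}(f)\le a\,[f]\le C\operatorname{Lip}(f).\tag{4}$$

Put $b=\theta\ell/(1-\theta)$, so that $\theta(\ell+b)=b$ and $2b=(1-\theta)a$. Let $G$ be the set of functions $g>0$ with $\operatorname{Lip}(\log g)\le b$. These functions are Lipschitz because $\Omega$ is bounded. For $g\in G$, define the averaging operator
$$P_gf=\frac{L(gf)}{Lg}.$$

**Lemma.** *If $g\in G$, then $Lg\in G$, and for every Lipschitz $f$,*
$$[P_gf]\le\lambda\,[f].\tag{5}$$

*Proof.* Fix $x,y$, let $r=d(x,y)$, and enumerate $F(x)$ and $F(y)$ as in (1). The function $A+\log g$ changes by at most $(\ell+b)\theta r=br$ between $x_i$ and $y_i$. So $e^{A(x_i)}g(x_i)$ and $e^{A(y_i)}g(y_i)$ agree within a factor $e^{br}$. The same then holds for their sums $Lg(x)$ and $Lg(y)$. Hence $Lg\in G$, and the probability vectors
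$$p_i=\frac{e^{A(x_i)}g(x_i)}{Lg(x)},\qquad q_i=\frac{e^{A(y_i)}g(y_i)}{Lg(y)}$$
satisfy $q_i\ge sp_i$, where $s=e^{-2br}$. Write $t=e^{-ar}$, so that $s=t^{1-\theta}$.

As $P_g$ is linear and fixes constants, we may assume that $[f]\le1$ and $\min f=0$. Then $0\le f\le1-e^{-aD}$ and $f(x_i)-f(y_i)\le1-t^\theta$. Using $P_gf(y)=\sum_i q_if(y_i)\ge s\sum_i p_if(y_i)$, we get
$$
\begin{aligned}
P_gf(x)-P_gf(y)&\le s\sum_ip_i\big(f(x_i)-f(y_i)\big)+(1-s)\sum_ip_if(x_i)\\
&\le s\,(1-t^\theta)+(1-s)(1-e^{-aD})\\
&=(1-t)-e^{-aD}(1-s).
\end{aligned}
$$
By concavity, $1-s=1-t^{1-\theta}\ge(1-\theta)(1-t)$. So the last line is at most $\lambda(1-t)$. Since $x$ and $y$ were arbitrary, (5) follows. ∎

*Proof of the Theorem.*

**The eigenfunction.** Let $g_n=L^n1$, which lies in $G$ by the Lemma, and let $u_n=g_{n+1}/g_n$. Then
$$u_{n+1}=P_{g_n}u_n.$$
Each value of $u_{n+1}$ is an average of values of $u_n$, so the intervals $[\min u_n,\max u_n]\subset(0,\infty)$ are nested. By (5), their lengths are at most $[u_n]\le\lambda^n[u_0]$. They therefore shrink to a point $\sigma>0$, and $\|\log(u_n/\sigma)\|_\infty=O(\lambda^n)$. Consequently
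$$\sigma^{-n}L^n1=\prod_{j=0}^{n-1}\frac{u_j}{\sigma}$$
converges uniformly to a strictly positive function $h$. Passing to the limit gives $h\in G$ and $Lh=\sigma h$. Also $\|L^n1\|_\infty\sim\sigma^n\|h\|_\infty$, so $\sigma=\rho$ and $P=P_h$.

If $h'$ is Lipschitz and $Lh'=\rho h'$, then $P$ fixes $h'/h$. By (5), $[h'/h]=0$, so $h'$ is a multiple of $h$.

**The contraction.** If $\operatorname{Lip}(f)\le1$, then (4) and (5) give
$$\operatorname{Lip}(P^nf)\le a\,[P^nf]\le\lambda^na\,[f]\le C\lambda^n.$$
Hence, by (2),
$$\int f\,d\big((P^*)^n\mu-(P^*)^n\nu\big)=\int P^nf\,d(\mu-\nu)\le C\lambda^n\,W_1(\mu,\nu).$$
Taking the supremum over $f$ gives (3). ∎

## 4. Complements

Nothing in this section is needed for the proof.

**Where the metric comes from.** Two copies of the Markov chain at distance $r$ can be made to follow paired branches with probability at least $e^{-2br}$. They are then within distance $\theta r$. So they can be kept paired forever with probability at least
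$$\prod_{n\ge0}e^{-2b\theta^nr}=e^{-ar}.$$
We measure distance by the resulting bound $1-e^{-ar}$ on the probability of failure. This choice is responsible for the exact cancellation $s\,t^\theta=t$ in the Lemma.

**Contraction without a prefactor.** The function $\delta=1-e^{-ad}$ is a metric, because $r\mapsto1-e^{-ar}$ is increasing, concave and zero at $0$. Its Lipschitz seminorm is $[\,\cdot\,]$. So (5) and duality for $\delta$ give
$$W_1^\delta(P^*\mu,P^*\nu)\le\lambda\,W_1^\delta(\mu,\nu).$$
In Ollivier's terminology [12], the chain has coarse Ricci curvature at least $(1-\theta)e^{-aD}$ on $(\Omega,\delta)$.

**The dependence on $\ell$ has the right form.** Take $\Omega=[-1,1]$ and
$$F(x)=\Big\{\frac{x+1}2,\frac{x-1}2\Big\},\qquad p(x)=\frac1{1+e^{-\ell x/2}},\qquad A(z)=\log p(2|z|-1).$$
Then $\operatorname{Lip}(A)\le\ell$ and $L1=1$, so
$$Pf(x)=p(x)\,f\Big(\frac{x+1}2\Big)+(1-p(x))\,f\Big(\frac{x-1}2\Big).$$
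The Theorem gives $C=1+8\ell$ and $1-\lambda=\frac12e^{-8\ell}$.

Suppose that (3) holds here with constants $C'$ and $\lambda'\in(0,1)$. Let $f_0(x)=x$ and $f_n=P^nf_0$. Applying (3) to Dirac masses gives $\operatorname{Lip}(f_n)\le C'(\lambda')^n$. Since $f_1'(0)=\frac12+\frac\ell8$, we must have
$$C'\ge\ell/8.$$

The operator $P$ preserves odd functions, because $p(-x)=1-p(x)$. It also preserves nondecreasing functions, because both points of $F(x)$ and the weight of the larger one increase with $x$. Hence $f_n(0)=0$ and
$$f_{n+1}(\tfrac13)=p(\tfrac13)f_n(\tfrac23)-\big(1-p(\tfrac13)\big)f_n(\tfrac13)\ge\big(2p(\tfrac13)-1\big)f_n(\tfrac13).$$
It follows that $\operatorname{Lip}(f_n)\ge(2p(\frac13)-1)^n$ for all $n$, and so
$$1-\lambda'\le2\big(1-p(\tfrac13)\big)\le2e^{-\ell/6}.$$
Thus neither the linear growth of $C$ nor the exponential smallness of $1-\lambda$ can be avoided in general.

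## References

1. M. Bessa, M. Stadlbauer, *On the Lyapunov spectrum of relative transfer operators*, arXiv:1108.3746.
2. L. Cioletti, E. A. Silva, M. Stadlbauer, *Thermodynamic formalism for topological Markov chains on standard Borel spaces*, arXiv:1810.03757.
3. A. Eberle, M. B. Majka, *Quantitative contraction rates for Markov chains on general state spaces*, Electron. J. Probab. 24 (2019), no. 26.
4. P. Ferrero, B. Schmitt, *Ruelle's Perron–Frobenius theorem and projective metrics*, in Random Fields (Esztergom, 1979), Colloq. Math. Soc. János Bolyai 27.
5. M. Hairer, J. C. Mattingly, *Spectral gaps in Wasserstein distances and the 2D stochastic Navier–Stokes equations*, Ann. Probab. 36 (2008).
6. E. Hopf, *An inequality for positive linear integral operators*, J. Math. Mech. 12 (1963).
7. B. R. Kloeckner, *An optimal transportation approach to the decay of correlations for non-uniformly expanding maps*, Ergodic Theory Dynam. Systems 40 (2020); corrected version, arXiv:1711.08052.
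8. B. R. Kloeckner, A. O. Lopes, M. Stadlbauer, *Contraction in the Wasserstein metric for some Markov chains, and applications to the dynamics of expanding maps*, Nonlinearity 28 (2015); arXiv:1412.0848.
9. A. Korepanov, Z. Kosloff, I. Melbourne, *Explicit coupling argument for nonuniformly hyperbolic transformations*, arXiv:1602.03795.
10. C. Liverani, *Decay of correlations*, Ann. of Math. 142 (1995).
11. A. O. Lopes, *An introduction to coupling*, arXiv:2511.14489.
12. Y. Ollivier, *Ricci curvature of Markov chains on metric spaces*, J. Funct. Anal. 256 (2009).
13. M. Stadlbauer, P. Varandas, X. Zhang, *Quenched and annealed equilibrium states for random Ruelle expanding maps and applications*, arXiv:2004.04763.
14. C. Villani, *Topics in Optimal Transportation*, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.
15. R. Zweimüller, *Kuzmin, coupling, cones, and exponential mixing*, Forum Math. 16 (2004).
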